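\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ex}{\mathbf e}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\hs}{\operatorname{sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\h}{\textbf}

\begin{document}
\title[Multiplicities and topological types]{Multiplicities and topological types, and homeomorphic hypersurface singularities with arbitrary multiplicities}
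\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any finitely many integers $\geq2$ are the multiplicities of isolated hypersurface singularities of a single embedded topological type. In particular, a double point can be ambiently homeomorphic to a point of arbitrarily large multiplicity. Thus Zariski's multiplicity question has a negative answer for every pair of distinct multiplicities $\geq 2$, and the classical bounds of A'Campo and L\^e are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with how much the topology of a singular point says about its multiplicity.

The multiplicity of a germ of complex space can be defined as a covering degree, as a Hilbert--Samuel multiplicity or as a Lelong number. It is also an intersection number on any desingularization where the maximal ideal becomes invertible. Deng, Li, Liu and Zhou \cite{DLLZ} extended this last description by a Monge--Amp\`ere term carried by the base locus of the maximal ideal, and applied it to Grauert blow-downs of negative bundles. The new term is sensitive to the complex structure. For instance, the blow-down of $\cO(-P)$ over a compact Riemann surface has as multiplicity the first nongap at $P$, although its link depends only on the genus.

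A hypersurface carries much more topological information than its abstract link, because the link is knotted in a sphere.

\begin{defn}
Two reduced germs $f,g:(\C^d,0)\to(\C,0)$ have the same \h{topological type} if a germ of homeomorphism of $(\C^d,0)$ maps $\{f=0\}$ onto $\{g=0\}$. The multiplicity of $\{f=0\}$ is the vanishing order $\ord f$. We write $\mathcal M(f)$ for the set of multiplicities of all germs having the topological type of $f$.
\end{defn}

In 1971 Zariski \cite{Za71} asked whether $\mathcal M(f)$ always has a single element. We recall the main known results.
\begin{itemize}
\item[(1)] \emph{General bounds.} If $f$ is singular, then $1\notin\mathcal M(f)$. If the $m$-th power of the monodromy has nonzero Lefschetz number, then every element of $\mathcal M(f)$ is at most $m$. These facts are due to A'Campo \cite{AC73,AC75} and L\^e \cite{Le73}.
\item[(2)] \emph{Positive answers.} The answer is positive for plane curves. For isolated singularities, the multiplicity is determined by the contact type of the embedded link \cite{Mc19}, and it is constant in families with constant Milnor number \cite{FP24}.
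\item[(3)] \emph{Negative answers.} Two recent preprints of OpenAI give isolated singularities of the same topological type with multiplicities $2$ and $3$ in a large dimension \cite{OA1}, and with multiplicities $4$ and $5$ in $\C^4$ \cite{OA2}.
\end{itemize}

The examples in (3) leave room for the multiplicity to be topological in an approximate sense. Their sums and products in separate variables never give a ratio of multiplicities above $3/2$. One could still hope, for example, that a double point is homeomorphic only to points of bounded multiplicity. Our main result shows that there is no such restriction.

\begin{thm}\label{thm:main}
Let $m_1,\dots,m_r\geq2$ be integers. For every sufficiently large $d$ there are polynomials $f_1,\dots,f_r$ on $\C^d$, with isolated critical points at $0$, which have the same topological type and satisfy
$$\ord f_i=m_i,\qquad i=1,\dots,r.$$
Their integral Seifert forms are congruent, and their links are homeomorphic to spheres.
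\end{thm}

The first consequence is that the bounds in (1) can be attained together with every value between them.

\begin{cor}\label{cor:interval}
For every $m\geq2$ there is an isolated singularity $f$ with
$$\mathcal M(f)=\{2,3,\dots,m\}.$$
\end{cor}

We write $f\oplus g$ for the sum of $f$ and $g$ in separate variables. Every isolated singularity takes part in such an example, once terms of high order in new variables are added to it.

\begin{cor}\label{cor:stable}
For every isolated singularity $g$ and every integer $k$ there is an isolated singularity $f$ with $\ord f>k$ and $\mathcal M(g\oplus f)\supset\{2,3,\dots,\ord g\}$.
\end{cor}

The theorem extends to the mixed multiplicities of the Jacobian ideal $J_f$ and the maximal ideal $\mathfrak M$. By \cite{DLLZ}, these are the generalized Lelong numbers with weights $\log|df|$ and $\log|z|$.

\begin{cor}\label{cor:mixed}
Given $k\geq1$ and $m_1,\dots,m_r\geq2$, there are isolated singularities $f_1,\dots,f_r$ of the same topological type in some $\C^d$ such that
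$$e\big(J_{f_i}^{[j]};\mathfrak M^{[d-j]}\big)=(m_i-1)^j,\qquad j=1,\dots,k.$$
\end{cor}

Theorem \ref{thm:main} is the combination of a geometric and an arithmetic statement. For an isolated singularity $f$, let $H_f$ be the middle homology of the Milnor fibre, $h_f$ the monodromy and $S_f$ the Seifert form.

\begin{defn}
Isolated singularities $g,g'$ in the same number of variables are \h{similar} if:
\begin{itemize}
\item[(1)] $h_g$ and $h_{g'}$ have finite order;
\item[(2)] $(H_g\otimes\Z_\ell,h_g)\cong(H_{g'}\otimes\Z_\ell,h_{g'})$ for every prime $\ell$;
\item[(3)] their spectra agree as multisets in $\Q/2\Z$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:geom}
For any integers $m_1,\dots,m_r\geq2$ there are pairwise similar polynomial germs $g_1,\dots,g_r$ with $\ord g_i=m_i$.
\end{thm}

\begin{thm}\label{thm:arith}
Let $g_1,\dots,g_r$ be pairwise similar. Let $b\geq4$, let $p\ne q$ be odd primes, and put $\varphi=z_1^b+\dots+z_4^b+z_5^p+z_6^q$. Then for some $u\geq1$ the germs $g_i^{\oplus u}\oplus\varphi$ have congruent integral Seifert forms.
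\end{thm}

We outline the proof of Theorem \ref{thm:geom}. It is easy to find weighted homogeneous polynomials with equal Milnor numbers and prescribed orders. The difficulty is that their Seifert forms have different signatures. We add $2k$ variables of degree $N$, and arrange that the strict transform under a weighted blow-up has many singular points, which do not affect the order. Each point changes the signatures by an explicit local term, and a relation among these terms allows us to cancel the difference. The new variables multiply the difference by at most about $(2N/\pi)^{2k}$, while they make room for about $\binom N2^k$ singular points. Since $4/\pi^2<1/2$, there is enough room when $k$ is large.

\begin{rem} We indicate the origin of the tools.
\begin{itemize}
\item Our germs are weighted variants of L\^e--Yomdin singularities. The formulas of \S\ref{sec:mod} are versions, with several exponents at once, of those of Siersma \cite{Si90}, Steenbrink \cite{St89} and M.~Saito \cite{Sa91}.
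\item Sums in separate variables were used by Chmutov \cite{Ch92} to produce many nodes.
\item Different singularities with congruent Seifert forms go back to Du Bois and Michel \cite{DM94}. The route from strong approximation to an integral congruence, and from there to a homeomorphism, is that of \cite{OA2}. We use no result of \cite{OA1,OA2}.
\end{itemize}
\end{rem}

The dimension in Theorem \ref{thm:main} is very large and depends on the $m_i$. We do not settle Zariski's question in $\C^3$, nor the following one.

\begin{problem}
Is there a fixed dimension in which double points have the topological types of germs of arbitrarily large multiplicity?
\end{problem}

The paper is arranged as follows. In \S\ref{sec:mod} we compute the monodromy and the spectrum of our germs. In \S\ref{sec:rel} we prove the relation among the local terms, and in \S\ref{sec:many} we construct the germs and prove Theorem \ref{thm:geom}. In the last \S\ref{sec:arith} we prove Theorem \ref{thm:arith}, Theorem \ref{thm:main} and the corollaries.

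\section{Monodromy, spectra and weighted modifications}\label{sec:mod}

In this section we introduce a class of germs whose monodromy and spectrum can be read from one weighted blow-up.

We first fix conventions; see \cite{St77,SS85,DL98}. Put $\ex(\gamma)=e^{2\pi i\gamma}$. An automorphism $g$ of a space acts on cohomology by $(g^{-1})^*$. For a mixed Hodge structure $H$ with an automorphism of finite order, set
$$\hs(H)=\sum_{j\in\Z,\ 0\leq\gamma<1}\dim \mathrm{Gr}_F^jH_{\ex(\gamma)}\ s^{j+\gamma}\in\Z[s^{\Q}],$$
where the subscript denotes the eigenspace. For a variety $Z$ with such an automorphism, $\hs[Z]=\sum_j(-1)^j\hs(H^j_c(Z))$ is additive in $Z$. The spectrum $\Sp(f)$ of an isolated singularity in $d$ variables is $\hs$ of its vanishing cohomology, with the semisimple part of the monodromy. We use the following standard facts.
\begin{itemize}
\item[(S1)] $\Sp(f\oplus g)=\Sp(f)\Sp(g)$, and $\Sp(f)$ is invariant under $s^\alpha\mapsto s^{d-\alpha}$.
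\item[(S2)] If $f$ is weighted homogeneous of degree $N$ with weights $w_i$, then
$$\Sp(f)=\prod_i\frac{s^{w_i/N}-s}{1-s^{w_i/N}}.$$
We abbreviate $[a]=\Sp(z^a)=s^{1/a}+\dots+s^{(a-1)/a}$.
\item[(S3)] The vanishing cohomology of $\sum z_i^{a_i}$ is a sum of lines indexed by the integer vectors $(b_i)$ with $0<b_i<a_i$. On such a line $(\zeta_i)\in\prod\mu_{a_i}$ acts by $\prod\zeta_i^{b_i}$, and the line contributes to $\mathrm{Gr}_F^j$ for $j=\lfloor\sum b_i/a_i\rfloor$.
\end{itemize}

Let $N$ be an odd prime, and let $L\geq3$ and $n\geq5$ be odd. For $0\leq2\rho<n$ put
$$X_\rho=x_1^L+\dots+x_{2\rho}^L+x_{2\rho+1}^2+\dots+x_n^2 .$$
The number of squares is odd, so $h_{X_\rho}=-h_0$ with $h_0^L=1$. It follows that
\begin{equation}\label{eq:inv}
h_{X_\rho}^N-1\ \text{ is invertible over }\Z[1/2].
\end{equation}
In particular $N\alpha\notin\Z$ for each spectral number $\alpha$ of $X_\rho$.

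Give $x_1,\dots,x_n$ weights $w_i\in\{1,\dots,N-1\}$, and give one more variable $\tau$ the weight $1$.

\begin{defn}\label{def:adm}
A polynomial $G(x,\tau)$ is \h{admissible} if the following hold.
\begin{itemize}
\item[(1)] $G$ is the sum of a weighted homogeneous polynomial $F$ of degree $N$ and terms of higher weight, and $W(x)=F(x,0)$ has an isolated critical point.
\item[(2)] Put $\widetilde G(x,\tau)=\tau^{-N}G(\tau^{w_1}x_1,\dots,\tau^{w_n}x_n,\tau)$ and $P(x)=\widetilde G(x,0)$, and let $\Sigma$ be the finite singular set of $\{P=0\}$. Near $(o,0)$, for each $o\in\Sigma$, a change of coordinates preserving $\tau$ gives
$$\widetilde G=X_\rho+\tau^{M-N}$$
for some $\rho$ and some odd $M>N$.
\end{itemize}
We call $(M,\rho)$ the \h{type} of $o$, and write $M_o=M$, $X_o=X_\rho$.
\end{defn}

Let $\pi$ be the weighted blow-up of the origin. Its exceptional divisor is $E=\mathbb P(w,1)$, which contains $\Sigma$ in the smooth chart $\tau\neq0$. Put
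$$V=\{F=0\}\subset E,\qquad U=\{F=1\}\subset\C^{n+1}.$$
The weights are prime to $N$, so $\mu_N$ acts freely on $U$, with quotient $E\setminus V$.

Near a point of $V\setminus\Sigma$, the blown-up space is a quotient of a polydisc by a finite cyclic group, and $G\circ\pi=\xi^N\eta$ for two coordinates $\xi,\eta$. The group acts faithfully on $\xi$, hence freely off $E$. Near $o\in\Sigma$ we have
$$G\circ\pi=g_o:=\tau^NX_o+\tau^{M_o}.$$
These local forms show that $G$ has an isolated critical point.

The polynomial $g_o$ is weighted homogeneous with positive weights, so its Milnor fibre is $\Phi_o=\{g_o=1\}$. Restriction from $\Phi_o$ to the local Milnor fibre is a bijective morphism of mixed Hodge structures, hence an isomorphism.

\begin{prop}\label{prop:module}
The monodromy of an admissible polynomial has finite odd order. Let $G,G'$ be admissible, with the same $N,L,n$ and the same Milnor number. Suppose that for each $M$ the two numbers
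$$\#\{o\in\Sigma:M_o=M\},\qquad \sum_{M_o=M}\mu(X_o)$$
are the same for $G$ and $G'$. Then $(H_G\otimes\Z_\ell,h_G)\cong(H_{G'}\otimes\Z_\ell,h_{G'})$ for every prime $\ell$.
\end{prop}

\begin{proof}
We start with coefficients in $\Z[1/2]$. Let $\Psi$ be the restriction to $E$ of the complex of nearby cycles of $G\circ\pi$. Since $\pi$ is proper, $\mathbb H^*(E,\Psi)$ is the cohomology of the Milnor fibre of $G$.

On $E\setminus V$, the complex $\Psi$ is the direct image of the constant sheaf on $U$. The local form $\xi^N\eta$ shows that $\Psi|_{E\setminus\Sigma}$ is the derived direct image of $\Psi|_{E\setminus V}$. Therefore $\mathbb H^*(E\setminus\Sigma,\Psi)=H^*(U)$. In the same way, on a small punctured ball around $o$ we get the cohomology of the mapping torus of $h_{X_o}^N$, which is that of a circle by \eqref{eq:inv}. The Mayer--Vietoris sequence now gives isomorphisms, compatible with monodromy,
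$$\mathbb H^j(E,\Psi)\cong H^j(U)\oplus\bigoplus_{o\in\Sigma}H^j(\Phi_o),\qquad j\geq3 .$$
The critical locus of $F$ has dimension at most one, so $U$ is $(n-2)$-connected \cite{KM75}. By universal coefficients, the reduced homology of $U$ is free and concentrated in degree $n$, and
\begin{equation}\label{eq:split}
H_G\otimes\Z[1/2]\cong H_n(U)\oplus\bigoplus_{o\in\Sigma}H_n(\Phi_o).
\end{equation}

Fix $o$ and drop the subscript. The projection $\tau:\Phi\to\C^*$ has fibres $\{X=\tau^{-N}(1-\tau^M)\}$. It is locally trivial except at the $M$-th roots of unity, where the fibre degenerates to a cone. The part over $0<|\tau|\leq1/2$ has the homology of a circle, again by \eqref{eq:inv}. Retracting the base onto this punctured disc and $M$ radial segments, we obtain
\begin{equation}\label{eq:ind}
H_n(\Phi)\cong H_X^{\oplus M}\otimes\Z[1/2].
\end{equation}
The monodromy of $\Phi$ is its weighted rotation, which multiplies $\tau$ by $\ex(1/M)$. It permutes the summands cyclically, and its $M$-th power acts on each of them by $h_X^{M-N}=h_0^{M-N}$. The monodromy of $U$ has order $N$. Hence $h_G$ has finite odd order.

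Now let $\ell$ be odd. We use Schanuel's lemma, and cancellation of direct summands for lattices over $\Z_\ell[\Gamma]$ with $\Gamma$ finite.

The smooth affine variety $U/\mu_N$ has the homotopy type of a finite complex of dimension at most $n$. So there is an exact sequence
$$0\to H_n(U;\Z_\ell)\to C_n\to\dots\to C_0\to\Z_\ell\to0$$
with $C_j$ free over $\Z_\ell[\mu_N]$. Thus $H_n(U;\Z_\ell)$ is determined by $N$, $n$ and its rank.

Next, $(H_{X_\rho},h_0)$ is the $2\rho$-th tensor power of the augmentation ideal of $\Z[\mu_L]$, so it is a $2\rho$-th syzygy of $\Z$. The trivial module of a cyclic group has a free resolution of period two. Hence $H_{X_\rho}\otimes\Z_\ell$ is the sum of $\Z_\ell$ and a free $\Z_\ell[\mu_L]$-module. By \eqref{eq:ind}, the two numbers in the statement therefore determine $\bigoplus_{M_o=M}H_n(\Phi_o;\Z_\ell)$. With $\mu(G)$ they also determine the rank of $H_n(U)$. The assertion for odd $\ell$ follows from \eqref{eq:split}.

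In particular $h_G$ and $h_{G'}$ have the same characteristic polynomial. This settles $\ell=2$, because the group ring over $\Z_2$ of a cyclic group of odd order is a product of discrete valuation rings.
\end{proof}

For $M\geq N$ and $N\alpha\notin\Z$ define
$$\vartheta_M(s^\alpha)=\sum_{\substack{\alpha<\gamma<\alpha+1\\ M\gamma-(M-N)\alpha\in\Z}}s^\gamma,\qquad \Theta_M=\vartheta_M-\vartheta_N,$$
and extend linearly. The sum defining $\vartheta_M(s^\alpha)$ has $M$ terms.

\begin{prop}\label{prop:spectrum}
If $G$ is admissible, then
$$\Sp(G)=\Sp(W)\,[N]+\sum_{o\in\Sigma}\Theta_{M_o}(\Sp X_o).$$
In particular, $\mu(G)=(N-1)\mu(W)+\sum_o(M_o-N)\mu(X_o)$.
\end{prop}

\begin{proof}
For a germ $f$, let $\chi(f)$ be the alternating sum of $\hs$ over all cohomology groups of its Milnor fibre. Thus $\chi(G)=1+(-1)^n\Sp(G)$. We compute $\chi(G)$ from the nearby cycles on $E$, stratum by stratum, as in \cite{St77,DL98}. Along $V\setminus\Sigma$ their cohomology sheaves are the constant sheaves $\Q$ and $\Q(-1)$ in degrees $0$ and $1$, with trivial monodromy. Hence
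\begin{equation}\label{eq:strata}
\chi(G)=\hs[U]+(1-s)\hs[V\setminus\Sigma]+\sum_{o\in\Sigma}\chi(g_o).
\end{equation}

We first compute $\chi(g_o)$. Write $X=X_o=\sum x_i^{a_i}$ and $M=M_o$. The substitution $\tau=\sigma^{2L}$, $y_i=\sigma^{2LN/a_i}x_i$ gives
$$\Phi_o=\big(Z\setminus\{\sigma=0\}\big)/\mu_{2L},\qquad Z=\{X(y)+\sigma^{2LM}=1\},$$
compatibly with monodromy. Here $\zeta\in\mu_{2L}$ multiplies $\sigma$ by $\zeta$ and $y_i$ by $\zeta^{2LN/a_i}$. The middle cohomology of $Z\cap\{\sigma=0\}$ has no invariants, by (S3) and \eqref{eq:inv}. By the Gysin sequence, the only nonzero cohomology groups of $\Phi_o$ are
$$H^0=\Q,\qquad H^1=\Q(-1),\qquad H^n=H^n(Z)^{\mu_{2L}}.$$
Consider the line of $H^n(Z)$ indexed by $(b_1,\dots,b_n,c)$, and put $\alpha=\sum b_i/a_i$. Its spectral number is $\gamma=\alpha+c/(2LM)$. It is invariant exactly when $N\alpha+M(\gamma-\alpha)\in\Z$. Therefore $\chi(g_o)=1-s+(-1)^n\vartheta_M(\Sp X)$, and \eqref{eq:strata} becomes
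\begin{equation}\label{eq:chiG}
\chi(G)=\hs[U]+(1-s)\hs[V]+(-1)^n\sum_o\vartheta_{M_o}(\Sp X_o).
\end{equation}

For small $\varepsilon\neq0$, the weighted homogeneous polynomial $F_\varepsilon=F+\varepsilon\tau^N$ has an isolated critical point, and $\Sp(F_\varepsilon)=\Sp(W)[N]$ by (S2). Formula \eqref{eq:strata} with empty $\Sigma$ gives
$$\chi(F_\varepsilon)=\hs[U_\varepsilon]+(1-s)\hs[V_\varepsilon].$$
The contribution of $\{\tau=0\}$ to the right-hand side does not depend on $\varepsilon$. With $z=1/\tau$, the rest is
$$\hs[\{P+\varepsilon=z^N\}]-s\,\hs[\{P+\varepsilon=0\}],$$
where the automorphism multiplies $z$ by $\ex(-1/N)$ and fixes $x$.

In their weighted projective closures, both families are quasi-smooth along the hyperplane at infinity and meet it transversally in a fixed variety. The dimensions of $\mathrm{Gr}_F$ are preserved on passing to the limit Hodge structure. So the changes from $\varepsilon=0$ to $\varepsilon\neq0$ are given by the vanishing cohomology of $X_o-z^N$ and of $X_o$, with signs $(-1)^n$ and $(-1)^{n-1}$ respectively. By (S3), each spectral number $\alpha$ of $X_o$ contributes
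$$(-1)^n\Big(\sum_{l=1}^{N-1}s^{\lfloor\alpha+l/N\rfloor+1-l/N}+s^{\lfloor\alpha\rfloor+1}\Big)=(-1)^n\vartheta_N(s^\alpha).$$
Thus $\chi(F_\varepsilon)=\hs[U]+(1-s)\hs[V]+(-1)^n\sum_o\vartheta_N(\Sp X_o)$. Subtracting this from \eqref{eq:chiG} completes the proof.
\end{proof}

\section{Relations among the local terms}\label{sec:rel}

We show here that, modulo $2$, the terms $\Theta_M(\Sp X_\rho)$ can cancel a change in the first term of Proposition \ref{prop:spectrum}. We work in the ring
$$\cR=\Z[s^\Q]/(s+1),$$
which has the basis $s^\gamma$, $0\leq\gamma<1$, and the involution $\overline{s^\gamma}=s^{-\gamma}$. Two spectra agree in $\Q/2\Z$ if and only if they agree in $\Q/\Z$ and have the same image in $\cR$. We call $\delta$ \h{symmetric} if $\bar\delta=\delta$. Let $\cR_a\cong\Z[x]/(x^a+1)$ be the subring generated by $x=s^{1/a}$.

The operator $\Theta_M$ commutes with multiplication by $s^{1/N}$. So it descends to an $\cR_N$-linear operator on the span in $\cR$ of the $s^\alpha$ with $N\alpha\notin\Z$. The substitution $(\alpha,\gamma)\mapsto(-\alpha,1-\gamma)$ shows that
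\begin{equation}\label{eq:bar}
\overline{\Theta_M(\xi)}=-\Theta_M(\bar\xi).
\end{equation}

Let $\Z_{(2)}$ be the ring of fractions with odd denominator. We call such a fraction even or odd according to its numerator. Let $\mathcal D\subset\cR\otimes\Q$ be the span of the $s^\alpha$ with $\alpha\in\frac12+\Z_{(2)}$. Fix integers
$$M_1>5N,\qquad M_2>2M_1,\qquad M_3>2M_2,\qquad M_j\equiv N+2\pmod4 .$$
The following lemma is the key step of the paper.

\begin{lem}\label{lem:one}
The space $\mathcal I=\Theta_{M_1}(\mathcal D)+\Theta_{M_2}(\mathcal D)+\Theta_{M_3}(\mathcal D)$ contains $1$.
\end{lem}

\begin{proof}
Congruences are modulo $\mathcal I$. Let $M$ be one of the $M_j$, and put $t=1/M$ and $u_M(\gamma)=\sum_{l=0}^{M-1}s^{\gamma+lt}$. Then
$$u_M(\gamma)-u_M(\gamma+t)=2s^\gamma,\qquad
\vartheta_M(s^\alpha)=u_M\Big(\frac{(M-N)\alpha+\lfloor N\alpha\rfloor+1}{M}\Big).$$
As $\alpha$ runs through $\frac12+\Z_{(2)}$, the number $(M-N)\alpha$ runs through all odd fractions. Taking $0<\alpha<1/N$ and then $-1/N<\alpha<0$, we get
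\begin{align*}
u_M(\gamma)&\equiv u_N(1/N)&&\text{for even }\gamma\in(t,1/N),\\
u_M(\gamma)&\equiv u_N(0)&&\text{for odd }\gamma\in(t-1/N,0).
\end{align*}
Since $t$ is odd and $u_N(0)-u_N(1/N)=2$, subtraction gives two relations:
\begin{align}
s^\gamma+s^{\gamma+t}&\equiv0&&\text{for even }\gamma\in(t,1/N-2t),\label{eq:two}\\
s^{\gamma-t}+s^\gamma+s^{\gamma+t}&\equiv1&&\text{for even }\gamma\in(-t,t).\label{eq:three}
\end{align}

Write $a,b,c$ for $1/M_1,1/M_2,1/M_3$, and let $\eta=a-c$, which is even. We apply \eqref{eq:two} with $(\gamma,t)$ equal in turn to
$$(\eta,b),\quad(\eta+b-c,c),\quad(\eta+b-c,a),\quad(\eta+a-c,b),\quad(\eta+a-c,c).$$
In each case $\gamma$ is even and $t<\gamma<2a<1/N-2t$, because $b>2c$, $a>2b$ and $5a<1/N$. We obtain
$$s^\eta\equiv-s^{\eta+b}\equiv s^{\eta+b-c}\equiv-s^{\eta+a+b-c}\equiv s^{\eta+a-c}\equiv-s^{\eta+a}.$$
Relation \eqref{eq:three} for $(\eta,a)$ now reduces to $s^{-c}\equiv1$. By \eqref{eq:bar}, $\mathcal I$ is stable under the involution, so $s^c\equiv1$ too. But \eqref{eq:three} for $(0,c)$ says that $s^{-c}+s^c\equiv0$. Hence $2\equiv0$.
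\end{proof}

Put $\omega=s^{-1}[L]^2$. In $n$ variables we have
\begin{equation}\label{eq:spX}
\Sp(X_\rho)=s^{(n-1)/2}\cdot s^{1/2}\omega^\rho,\qquad \mu(X_\rho)=(L-1)^{2\rho}.
\end{equation}
For $\delta\in\cR_N$, let $\|\delta\|$ be its largest absolute value at the roots of $x^N+1$.

\begin{prop}\label{prop:span}
There are an odd $L\geq3$ and positive integers $C,D$ such that every symmetric $\delta\in D\cR_N$ can be written as
$$\delta=\sum_{j=1}^3\sum_{\rho=0}^{L}\nu_{j\rho}\,\Theta_{M_j}(s^{1/2}\omega^\rho),$$
where the $\nu_{j\rho}$ are integers satisfying $|\nu_{j\rho}|\leq C\|\delta\|$ and
\begin{equation}\label{eq:balance}
\sum_\rho\nu_{j\rho}=\sum_\rho\nu_{j\rho}(L-1)^{2\rho}=0,\qquad j=1,2,3.
\end{equation}
\end{prop}

\begin{proof}
Write $1=\sum_j\Theta_{M_j}(\xi_j)$ by Lemma \ref{lem:one}. By \eqref{eq:bar} we may replace $\xi_j$ by $(\xi_j-\bar\xi_j)/2$. Then $\xi_j=s^{1/2}\eta_j$ with $\eta_j\in\cR_L\otimes\Q$ symmetric, for a suitable odd multiple $L$ of $N$. For symmetric $\delta\in\cR_N$ we get
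$$\delta=\sum_j\Theta_{M_j}(s^{1/2}\delta\eta_j).$$

At the root $e^{\pi il/L}$ of $x^L+1$, with $l$ odd, $\omega$ has the value $\cot^2(\pi l/2L)$. For $l=1,3,\dots,L$ these values are distinct. So $\omega$ generates the symmetric part of $\cR_L\otimes\Q$, which has dimension $(L+1)/2$. None of the values is $1$, as $L$ is odd, and all are less than $(2L/\pi)^2<(L-1)^2$.

By the Chinese remainder theorem there are polynomials $\sum_{\rho\leq L}\nu_{j\rho}T^\rho$ over $\Q$, depending linearly on $\delta$, which take the value $\delta\eta_j$ at $T=\omega$ and vanish at $T=1$ and $T=(L-1)^2$. Linearity gives $C$. For $D$ we take a common denominator of the $\nu_{j\rho}$ on a basis of the symmetric part of $\cR_N$.
\end{proof}

\section{Germs with many prescribed singular points}\label{sec:many}

In this section we construct admissible polynomials with prescribed numbers of points of each type, and prove Theorem \ref{thm:geom}. We need a form of Tougeron's lemma.

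\begin{lem}\label{lem:toug}
Let $X(x)$ be a germ with a critical point at $0$, and let $a(x,\tau)$ be a holomorphic matrix with $a(0,0)$ sufficiently small. Then $X+\sum a_{ij}\partial_iX\partial_jX$ is transformed into $X$ by a change of coordinates preserving $\tau$.
\end{lem}

\begin{proof}
Write $X(x+\xi)=X(x)+\nabla X^t\xi+\xi^tR(x,\xi)\xi$. The implicit function theorem gives a small matrix $u(x,\tau)$ with $u+u^tR(x,u\nabla X)u=a$. The required change is $x\mapsto x+u\nabla X$.
\end{proof}

\begin{prop}\label{prop:exist}
Fix a prime $N\geq11$, an odd $L\geq3$ and a finite set $\mathcal T$ of types, and put $Q=\binom N2$. There is an odd integer $d_0$ with the following property.

Let $A$ be a weighted homogeneous polynomial of degree $N$ with an isolated critical point, in an even number $d_1$ of variables. Assume that its weights $w_i\in\{1,\dots,N-1\}$ satisfy
\begin{equation}\label{eq:ordA}
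\ord A\leq N+1-w_i\qquad\text{for all }i.
\end{equation}
Let $k\geq1$ and $\kappa=\lceil\sqrt{Qk}\,\rceil$ satisfy $2\kappa\leq k$, and let $0\leq n_t\leq Q^{k-2\kappa}$ be integers, $t\in\mathcal T$. Then there is an admissible $G$, with $n=d_1+d_0+2k$, which has exactly $n_t$ points of type $t$ and no others, and satisfies
$$\ord G=\ord A,\qquad \Sp(W)=\Sp(A)\,[N]^{d_0+2k}.$$
\end{prop}

\begin{proof}
All variables other than those of $A$ will have weight $1$.

\emph{Step 1: one point of each type.} Let $\mathcal B$ be the product, over $t=(M_t,\rho_t)\in\mathcal T$, of the Milnor algebras of $X_{\rho_t}$. Choose an odd $d_0$ larger than $\dim\mathcal B$ and all $2\rho_t$. Write $\mathcal B=\C[v_1,\dots,v_{d_0}]/I$ so that the $v_i$ span $\mathcal B$ as a vector space.

The zero set of $I$ consists of points $o_t$. In suitable coordinates at $o_t$, the ideal $I$ is the Jacobian ideal of $X_{\rho_t}$ in $d_0$ variables. There are linear forms $\lambda_t(v)$ which are congruent modulo $I$ to $1$ at $o_t$ and to $0$ at the other points.

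The ideal $I$ contains polynomials $v_iv_j-l_{ij}(v)$ with $l_{ij}$ linear, so it is generated in degrees $\leq2$. Hence $I^j/I^{j+1}$ is spanned by polynomials of degree $\leq2j+1$. We can therefore find $B_0$ of degree $\leq5$ with $B_0\equiv X_{\rho_t}\bmod I^3$ at each $o_t$.

Let $B$ be the sum of $B_0$ and a small general element of $I^2$ of degree $\leq N$. This linear system has no base points in $\mathbb P^{d_0}$ other than the $o_t$, since it contains the squares of the generators of $I$ and the polynomials $v_i^{N-4}(v_i^2-l_{ii})^2$. By Bertini's theorem, $\{B=0\}$ is singular only at the $o_t$, and the degree $N$ part of $B$ has an isolated critical point. By Lemma \ref{lem:toug}, the germ of $B$ at $o_t$ is equivalent to $X_{\rho_t}$. Its Jacobian ideal is contained in $I$ and has the same colength, so it equals $I$ locally.

\emph{Step 2: many points of each type.} Let $\beta(y,y')$ be a product of $N$ affine linear forms in general position, and let $Y$ be the set of $Q$ nodes of $\{\beta=0\}$. Choose the coordinates so that $y$ is injective on $Y$ and takes the values $0$ and $1$ there.

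Adding a general linear form to $A$ gives a Morse function with distinct critical values. After adding a constant we obtain $\widetilde A(x)$, whose zero set has a single singular point $x_0$, which is nondegenerate. Put
$$P_0=c_0\widetilde A(x)+B(v)+\sum_{i=1}^kc_i\,\beta(y_i,y_i').$$
For general $c_i$, a sum of critical values of the summands vanishes only if each of them does. So the singular set of $\{P_0=0\}$ is $\{x_0\}\times\{o_t\}_{t\in\mathcal T}\times Y^k$. At the points over $o_t$, the germ of $P_0$ is equivalent to $X_{\rho_t}$ in $n$ variables.

\emph{Step 3: selecting exactly $n_t$ points.} We cut out a subset of this singular set by equations of degree $\leq4$. First impose
$$\sum_{i\in K}y_i=1,\qquad y_iy_j=0\quad(i\neq j\text{ in }K),$$
for $K=\{1,\dots,\kappa\}$ and for $K=\{\kappa+1,\dots,2\kappa\}$. This leaves $\kappa^2$ choices for the first $2\kappa$ nodes. They are indexed by the pairs $(i,j)$ with $i\leq\kappa<j\leq2\kappa$ and $y_i=y_j=1$.

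The base $Q$ expansion writes $n_t$ as a sum of at most $Qk\leq\kappa^2$ powers $Q^a$, with $a\leq k-2\kappa$. Assign these powers to distinct pairs $(i,j)$. For a pair carrying $Q^a$, impose $\lambda_ty_iy_jy_l=0$ for all $l>2\kappa+a$. For an unused pair, impose $\lambda_ty_iy_j=0$. The resulting subset $\Sigma$ has exactly $n_t$ points over $o_t$.

Let $\psi$ be a general linear combination of the squares of all these equations, and put $P=P_0+\varepsilon\psi$ with $\varepsilon\neq0$ small. Since $\deg\psi\leq8<N$, the polynomials $P$ and $P_0$ have the same part $W$ of weighted degree $N$. It has an isolated critical point, and its spectrum is as stated, by (S2).

At a singular point of $\{P_0=0\}$, let $J$ be the local Jacobian ideal. Each of our equations is congruent modulo $J$ to its value at that point. So $\psi\in J^2$ at the points of $\Sigma$. There $P$ has the same singularity and the same Jacobian ideal as $P_0$, by Lemma \ref{lem:toug}.

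At the other singular points $\psi$ is a unit, and $\{P=0\}=\{P_0/\psi=-\varepsilon\}$ is smooth in a fixed neighborhood. No singular point appears elsewhere, because the critical points of $P$ stay bounded as $\varepsilon\to0$. Thus the singular set of $\{P=0\}$ is $\Sigma$.

\emph{Step 4: the exponents.} Put
$$\widetilde G=P+\sum_{t\in\mathcal T}\tau^{M_t-N}\big(3\lambda_t^2-2\lambda_t^3\big),$$
and let $G$ be the polynomial related to $\widetilde G$ as in Definition \ref{def:adm}. Modulo $I^2$, the polynomial $3\lambda_t^2-2\lambda_t^3$ is $1$ at $o_t$ and $0$ at the other points. Hence $\widetilde G-P-\tau^{M_t-N}\in\tau J^2$ at each point of $\Sigma$ over $o_t$. By Lemma \ref{lem:toug}, $G$ is admissible with the required types.

Finally, $G$ is the sum of $c_0A$, of multiples of the monomials $x_i\tau^{N-w_i}$, and of terms of order $\geq N$ not involving $x$. So $\ord G=\ord A$ by \eqref{eq:ordA}.
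\end{proof}

\begin{thm}[=Theorem \ref{thm:geom}]
For any integers $m_1,\dots,m_r\geq2$ there are pairwise similar polynomial germs $g_1,\dots,g_r$ with $\ord g_i=m_i$.
\end{thm}

\begin{proof}
Let $c=((\max m_i)!)^2$, and choose a prime $N\equiv-1\bmod c^3$ by Dirichlet's theorem. For $m\in\{m_1,\dots,m_r\}$ put
$$A_m=x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1,\qquad
(a_1,a_2,a_3,a_4)=\Big(m-1,\frac{c}{m-1},c,\frac{N+1}{c^2}\Big).$$
This loop polynomial has an isolated critical point of order $m$. Read indices modulo $4$, and set $w_i=(a_{i+1}-1)a_{i+2}a_{i+3}+a_{i+3}-1$. These integers are positive and satisfy $a_iw_i+w_{i+1}=N$. Hence $A_m$ is weighted homogeneous of degree $N$, with weights in $\{1,\dots,N-1\}$, and
$$\mu(A_m)=\prod_i\frac{N-w_i}{w_i}=a_1a_2a_3a_4=N+1.$$
Condition \eqref{eq:ordA} holds, since $N+1-w_i=1+(a_i-1)w_i+w_{i+1}\geq a_i+1\geq m$.

Take $M_1,M_2,M_3$ and $L,C,D$ as in \S\ref{sec:rel}. Let $\mathcal T$ be the set of types $(M_j,\rho)$ with $0\leq\rho\leq L$, and let $d_0$ be given by Proposition \ref{prop:exist}. Let $e\geq1$ be the order of the group of units of the finite ring $\cR_N/D\cR_N$. For large $k$ put $n=4e+d_0+2k$ and
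$$\delta_i=s^{-(n-1)/2}\big(\Sp(A_{m_1})^e-\Sp(A_{m_i})^e\big)[N]^{d_0+2k+1}\in\cR_N .$$
Up to sign, $\delta_i$ is a difference of two spectra in an even number $n+1$ of variables. It is therefore symmetric, by (S1).

We claim that $\delta_i\in D\cR_N$ for large $k$. Consider a local factor of $\cR_N/D\cR_N$, and let $x$ be the image of $s^{1/N}$ in its residue field, so that $x^N=-1$. If $x^2=1$, then $x=-1$ and $[N]$ is nilpotent in this factor. Otherwise $x^2$ has order $N$, and $1\pm x^w\neq0$ for $0<w<N$. Then all $\Sp(A_m)$ are units in this factor by (S2), and their $e$-th powers equal $1$. In both cases $\delta_i$ maps to zero, which proves the claim.

Proposition \ref{prop:span} now expresses $\delta_i$ with integer coefficients $\nu^{(i)}_{j\rho}$. Since $\|[N]\|=\cot(\pi/2N)<2N/\pi$, we have
$$\nu:=\max_{i,j,\rho}|\nu^{(i)}_{j\rho}|=O\big((2N/\pi)^{2k}\big)\qquad(k\to\infty).$$
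On the other hand $(2N/\pi)^2<\binom N2=Q$ and $\kappa=O(\sqrt k)$. We can thus fix $k$ so large that $2\nu\leq Q^{k-2\kappa}$. Apply Proposition \ref{prop:exist} to $A_{m_i}^{\oplus e}$. It gives an admissible $g_i$ of order $m_i$ with exactly $\nu+\nu^{(i)}_{j\rho}$ points of type $(M_j,\rho)$.

By Proposition \ref{prop:spectrum} and \eqref{eq:spX}, the image of $\Sp(g_i)$ in $\cR$ is
$$\Sp(A_{m_1})^e[N]^{d_0+2k+1}+\nu\sum_{j,\rho}\Theta_{M_j}(\Sp X_\rho),$$
which does not depend on $i$. By \eqref{eq:balance}, neither do the two numbers in Proposition \ref{prop:module}. Since all $A_m$ have the same Milnor number, $\mu(g_i)$ is independent of $i$ as well. Proposition \ref{prop:module} gives conditions (1) and (2) of similarity. In particular the spectra agree in $\Q/\Z$, and hence in $\Q/2\Z$.
\end{proof}

\section{Seifert forms and topological types}\label{sec:arith}

In this last section we pass from similar germs to homeomorphic ones. The Seifert form is unimodular, and $S_f(y,x)=S_f(x,\sigma y)$ with $\sigma=\pm h_f^{\pm1}$, where the signs depend only on the dimension and on conventions. We use the following known results.
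\begin{itemize}
\item[(K1)] $S_{f\oplus g}=\pm S_f\otimes S_g$, with a sign depending only on the dimensions \cite{Sak74}.
\item[(K2)] Isolated singularities in $d\geq4$ variables with congruent integral Seifert forms have diffeomorphic embedded links, hence the same topological type \cite{Du74,Ka74}.
\item[(K3)] Suppose $h_f$ has finite order, and extend $S_f$ sesquilinearly to $H_f\otimes\C$. On the eigenspace belonging to $\alpha\bmod\Z$, it is a Hermitian form times a constant depending only on $\alpha$ and the dimension. The two indices of inertia are the numbers of spectral numbers congruent to $\alpha$ and to $\alpha+1$ modulo $2$ \cite{Ne95}.
\item[(K4)] Hermitian spaces over a CM field which are isometric at all places are isometric \cite{La35}.
\item[(K5)] The special unitary group of such a space, viewed as a group over $\Q$, has its rational points dense in its points over the finite adeles $\mathbb A_f$, provided that the space is indefinite at some infinite place \cite[Theorem 7.12]{PR94}.
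\end{itemize}

Let $\zeta$ be a primitive $pq$-th root of unity, where $p\neq q$ are odd primes. Put $K=\Q(\zeta)$ and $\cO=\Z[\zeta]$. Both $1-\zeta$ and $\zeta-\bar\zeta$ are units of $\cO$. We extend Seifert forms sesquilinearly to $\cO$ and to $\cO_\ell=\cO\otimes\Z_\ell$.

\begin{lem}\label{lem:local}
The Seifert forms $S,S'$ of two similar germs are isometric over $\cO_\ell$ for every prime $\ell$.
\end{lem}

\begin{proof}
We may assume that the two forms are defined on the same $\cO_\ell$-module and have the same $\sigma$. Let $\mathcal E$ be the ring of endomorphisms commuting with $\sigma$. The rule $S(ax,y)=S(x,a^*y)$ defines an involution of $\mathcal E$, and $S'(x,y)=S(x,vy)$ for a unit $v=v^*\in\mathcal E$. We must write $v=a^*a$.

Let $\mathfrak r$ be the Jacobson radical of $\mathcal E$. The ring $\mathcal E/\mathfrak r$ is a product of matrix algebras over finite fields. On two factors exchanged by the involution, the equation is clearly solvable. On a stable factor the involution is nontrivial on the center, because $\zeta\neq\bar\zeta$ there. The equation is then solvable because nondegenerate Hermitian forms over a finite field are classified by their rank.

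We may therefore assume $v=1+y$ with $y=y^*\in\mathfrak r^j$, $j\geq1$. The element $\theta=(1-\zeta)^{-1}$ satisfies $\theta+\bar\theta=1$. Hence $(1+\theta y)^*(1+\theta y)\equiv v\bmod\mathfrak r^{2j}$. Since $\mathcal E$ is $\mathfrak r$-adically complete, successive approximation gives $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Let $S_i$ be the Seifert form of $g_i$, and let $S_0$ be that of $z_1^b+\dots+z_4^b$. Let $\Lambda_i$ and $\Lambda_0$ be the corresponding sesquilinear $\cO$-lattices. We first show that the lattices $\Lambda_i^{\otimes u}\otimes\Lambda_0$, $i\geq1$, are isometric for some $u$.

The algebra $K[\sigma]$ is a product of cyclotomic fields $K_j$. On each of them the adjoint involution $\zeta\mapsto\zeta^{-1}$, $\sigma\mapsto\sigma^{-1}$ is complex conjugation. So $\Lambda_i\otimes\Q$ is an orthogonal sum of $K_j$-vector spaces, and on each summand $S_i$ is the trace of a $K_j$-sesquilinear form. By Hilbert's Theorem 90, this form becomes Hermitian after multiplication by a scalar independent of $i$. Isometries commute with $\sigma$, so they are exactly the isometries of these Hermitian spaces.

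By Lemma \ref{lem:local}, (K3) and (K4), we may regard $\Lambda_1,\dots,\Lambda_r$ as lattices in one space $\mathcal V$. Let $\mathbf U$ be its isometry group, a product of unitary groups, viewed over $\Q$. Let $\det:\mathbf U\to\mathbf T$ be the determinant, with values in the product of the norm one tori, and let $\mathbf{SU}$ be its kernel. By Lemma \ref{lem:local},
$$\Lambda_i=a_i\Lambda_1\qquad\text{for some }a_i\in\mathbf U(\mathbb A_f).$$

Let $\mathcal K$ be the stabilizer of $\Lambda_1$ in $\mathbf U(\mathbb A_f)$. Its image under $\det$ is open at every prime. At almost all primes it is the maximal compact subgroup of $\mathbf T$, because a unimodular Hermitian lattice over an unramified extension has an orthogonal basis. As tori have finite class numbers, the group $\mathbf T(\mathbb A_f)/\mathbf T(\Q)\det\mathcal K$ is finite. Let $u$ be its order. The determinant is surjective on rational points, so
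\begin{equation}\label{eq:power}
a_i^u\in\mathbf U(\Q)\cdot\mathbf{SU}(\mathbb A_f)\cdot\mathcal K .
\end{equation}

Define $\mathbf U',\mathbf{SU}',\mathcal K'$ in the same way for the lattice $\Lambda_1^{\otimes u}\otimes\Lambda_0$. The element $a_i^{\otimes u}\otimes1$ is a product of $u$ elements, each conjugate to $a_i\otimes1\otimes\dots\otimes1$ by a permutation of the factors. It therefore has the same determinant as $a_i^u\otimes1\otimes\dots\otimes1$. The homomorphism $a\mapsto a\otimes1\otimes\dots\otimes1$ maps $\mathcal K$ into $\mathcal K'$. It also maps $\mathbf{SU}$ into $\mathbf{SU}'$, since $\mathbf{SU}$ has no nontrivial characters. So \eqref{eq:power} gives
$$a_i^{\otimes u}\otimes1\in\mathbf U'(\Q)\cdot\mathbf{SU}'(\mathbb A_f)\cdot\mathcal K'.$$

The spectrum of $z_1^b+\dots+z_4^b$ contains every multiple of $1/b$ between $1$ and $3$. By (K3), every complex eigenspace of $S_0$ contains a nonzero isotropic vector. The same then holds for its tensor product with $S_1^{\otimes u}$. Thus (K5) applies to every factor of $\mathbf{SU}'$, and gives $\mathbf{SU}'(\mathbb A_f)\subset\mathbf{SU}'(\Q)\mathcal K'$. Hence a rational isometry carries $\Lambda_1^{\otimes u}\otimes\Lambda_0$ onto $\Lambda_i^{\otimes u}\otimes\Lambda_0$.

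It remains to return to $\Z$. Let $B_i$ be an integer matrix of $S_i^{\otimes u}\otimes S_0$. We have found invertible matrices $P_i$ over $\cO$ with $P_i^tB_i\bar P_i=B_1$. Let $(H,h,S)$ be the Milnor lattice, monodromy and Seifert form of $z_5^p+z_6^q$. The characteristic polynomial of $h$ is the $pq$-th cyclotomic polynomial. So $H$ is an $\cO$-module, with $\zeta$ acting by $h$, and $S(ax,y)=S(x,\bar ay)$ for $a\in\cO$. Letting $P_i$ act on a direct sum of copies of $H$, we get an integral congruence between $B_1\otimes S$ and $B_i\otimes S$. By (K1), the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $g_1,\dots,g_r$ from Theorem \ref{thm:geom}. Choose $b\geq4$ larger than all $m_i$. Then choose distinct primes $p,q$ larger than $b$ and than the order of $h_{g_i}$. Let $u$ and $\varphi$ be as in Theorem \ref{thm:arith}, and put
$$f_i=g_i^{\oplus u}\oplus\varphi\oplus(t_1^b+\dots+t_l^b),$$
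where $l\geq0$ is arbitrary. Then $\ord f_i=m_i$. The Seifert forms are congruent by Theorem \ref{thm:arith} and (K1), so the $f_i$ have the same topological type by (K2).

Every eigenvalue of $h_{f_i}$ has order divisible by $pq$. Hence $\det(1-h_{f_i})=1$, and the links are homeomorphic to spheres by \cite[Theorem 8.5]{Mi68}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Take $m>\max(k,\ord g)$, and germs $f_2,\dots,f_m$ with $\ord f_j=j$ and congruent Seifert forms. By (K1) and (K2), the germs $g\oplus f_j$ have the same topological type. Their orders are $\min(j,\ord g)$, so $f=f_m$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interval}]
Apply Corollary \ref{cor:stable} to $g=z^m$ with $k=m$. We get $f=z^m\oplus f'$ with $\ord f'>m$ and $\mathcal M(f)\supset\{2,\dots,m\}$. The Lefschetz number of $h_{f'}^m$ is $0$ by \cite{AC75}, and that of $h_{z^m}^m$ is $m$. One minus the Lefschetz number is multiplicative under $\oplus$, so $h_f^m$ has Lefschetz number $m\neq0$. The bounds of A'Campo and L\^e recalled in the introduction give $\mathcal M(f)\subset\{2,\dots,m\}$.
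\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
Replace the germs $f_i$ of Theorem \ref{thm:main} by $f_i^{\oplus k}$. They still have the same topological type, and the critical locus of each initial form now has codimension at least $k$. For $j\leq k$, the restriction of this form to a general $j$-dimensional subspace has an isolated critical point. The restricted germ therefore has Milnor number $(m_i-1)^j$. By Teissier \cite{Te73}, the Milnor number of a general $j$-dimensional section is $e(J_{f_i}^{[j]};\mathfrak M^{[d-j]})$.
\end{proof}

\end{document}
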